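\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\KL{D_{\mathrm{KL}}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Rates for Removing the Exploration Bias\\ of General Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the mean of an adaptively selected measurement can be estimated from the data that selected it. Consider $n$ samples on an alphabet of size $d$, and a known selection rule that uses at most $R$ nats of mutual information. For measurements with a bounded $\beta$-norm, $1<\beta\le 2$, the minimax error is of order $r^{1-1/\beta}$, where $r=\min\{1,(1+R)/n,d^{1/4}/\sqrt n,d^{3/4}/n\}$. For the probability of a selected event, the minimax squared Hellinger risk is of order $r$. Both results hold for all $n,d,R$ with universal constants. The lower bound comes from a tree code that is on the verge of being decodable throughout the typical range of the data. The upper bound comes from a sharp pinning lemma at a fixed sample size. It also shows that the sample complexity of estimating a selected probability to a small constant error is $\Theta(\sqrt d)$, removing the logarithm from the bound of Feldman, Kale, Majid and Talwar'26.
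\end{abstract}

\section{Introduction}

An analyst draws i.i.d.\ samples $X^n=(X_1,\ldots,X_n)$ from an unknown distribution $P$ on $[d]=\{1,\ldots,d\}$. She forms measurements $\phi_i=\frac1n\sum_{a}f_i(X_a)$, $1\le i\le m$, with means $\mu_i=\bE f_i(X_1)$, and keeps the one with index $T$. Since $T$ depends on the data, $\phi_T$ is a biased estimate of $\mu_T$. Russo and Zou~\cite{RZ} bounded this exploration bias by mutual information for sub-Gaussian measurements. Jiao, Han and Weissman~\cite{JHW} treated heavy tails, using dependence measures adapted to the tail.

These results say how wrong $\phi_T$ can be. What the analyst needs is $\mu_T$ itself. How much of the error can a better estimator remove, without fresh data? One option is to learn all of $P$, which gives mean squared error $O(d/n)$. It was recently discovered that one can do much better when the selection rule is known.

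\begin{theorem}\cite[Thms.\ 1.1 and 1.2]{FKMT}\label{thm.fkmt}
If each $f_i$ takes values in $[0,1]$, then for every known rule $T=T(X^n)$ there is an estimator $\hat\mu$ with
\begin{align*}
\sup_P\bE(\hat\mu-\mu_T)^2=O\left(\frac{d^{1/4}}{\sqrt n}\sqrt{\ln\Big(1+\frac dn\Big)}\right).
\end{align*}
For some measurements and rule, every estimator has worst-case mean squared error $\Omega(\min\{1,\sqrt d/n\})$.
\end{theorem}

We refer to~\cite{GNSW,FKRTT} for earlier lower bounds, and for applications such as estimating test error from training data. Two things are left open by Theorem~\ref{thm.fkmt}.
\begin{enumerate}
\item The two bounds are polynomially far apart: for $n\ge d$ they are $\sqrt d/n$ and $d^{3/4}/n$. A lower bound of order $\min\{d,n/\ln n\}^{2/3}/n$ is announced without proof in~\cite{FKMT}, and it also leaves a polynomial gap. Even at constant error, a logarithmic gap remains.
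\item The measurements must be bounded. This excludes the heavy tailed measurements of~\cite{JHW}, and gives little information about rare events.
\end{enumerate}

Our contributions are stated in terms of
\begin{align*}
\rho(n,d)=\min\left\{1,\ \frac{d^{1/4}}{\sqrt n},\ \frac{d^{3/4}}{n}\right\}.
\end{align*}
\begin{itemize}
\item We show that $\rho(n,d)$ is the minimax mean squared error for measurements with a bounded second moment, and the minimax squared Hellinger risk for events, up to universal constants. More generally, we find the minimax rate under every $\beta$-norm constraint with $1<\beta\le2$ and every mutual information budget. The main new ingredient is a lower bound that attains the exponent $3/4$.

\item We prove the following inequality, from which the dependence of our upper bounds on $d$ follows.
\begin{lemma}\label{lemma.pin}
Let $P$ be drawn from any prior on distributions over $[d]$, $d\geq2$, and let $X_1,X_2,\ldots$ be i.i.d.\ from $P$. For every $n\ge\sqrt d$,
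\begin{align*}
I(X_{n+1};X_{n+2}\mid X^n)\le C\,\frac{\sqrt d}{n}\min\Big\{1,\frac dn\Big\}=C\rho(n,d)^2,
\end{align*}
where $C$ is universal. The bound is tight up to the value of $C$.
\end{lemma}
The classical pinning lemma~\cite{Mon,RT} controls this kind of quantity only on average over $n$. Lemma~\ref{lemma.pin} removes the logarithm from Theorem~\ref{thm.fkmt} when $n\le d$.
\end{itemize}
We do not close the polynomial gap for bounded measurements under plain squared loss; see Section~\ref{sec.disc}.

\section{Preliminaries}

We write $Pf=\sum_xP(x)f(x)$, $\|V\|_\beta=(\bE|V|^\beta)^{1/\beta}$ and $\ln_+=\max\{\ln,0\}$. The letters $c,C$ denote positive universal constants that may change between lines, and $a\asymp b$ means $cb\le a\le Cb$.

A \emph{procedure} consists of finitely many functions $f_1,\ldots,f_m:[d]\to\mathbb R$ and a selection rule $P_{T|X^n}$. An estimator $\hat\mu(X^n,T)$ may be randomized and may depend on the procedure, but not on $P$.

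\begin{definition}[Minimax risks]
For $n\ge1$, $d\ge2$ and $R\in[0,\infty]$, let
\begin{align*}
\mathcal E_\beta(n,d,R)&=\sup_{\text{procedures}}\ \inf_{\hat\mu}\ \sup_P\ \bE|\hat\mu-\mu_T|,\\
\mathcal E_{\mathrm H}(n,d,R)&=\sup_{\text{procedures}}\ \inf_{\hat\mu}\ \sup_P\ \bE\big(\sqrt{\hat\mu}-\sqrt{\mu_T}\big)^2 .
\end{align*}
In both, $P$ ranges over the distributions under which $I(T;X^n)\le R$. In $\mathcal E_\beta$ it must also satisfy $\max_i\|f_i(X_1)\|_\beta\le1$. In $\mathcal E_{\mathrm H}$, the functions $f_i$ and the estimator take values in $[0,1]$.
\end{definition}

Fix a procedure. Deterministic estimators bounded by $\max_{i,x}|f_i(x)|$ form a compact convex set, on which each risk is convex and continuous. By the minimax theorem~\cite{Sion}, an upper bound on $\inf_{\hat\mu}\sup_P$ therefore follows from the same bound on the Bayes risk under every finitely supported prior on the allowed distributions.

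We use three standard facts. The first is $\sum_x(\sqrt{W(x)}-\sqrt{W'(x)})^2\le\KL(W\|W')$. The second is the consequence of the Donsker--Varadhan formula used in~\cite{RZ,JHW,XR}:
\begin{align}\label{eq.dv}
\bE\,g_T(X^n)\le I(T;X^n)+\max_i\ln\bE\,e^{g_i(X^n)}
\end{align}
for any functions $g_i$. The third concerns the average $\phi$ of $n$ i.i.d.\ variables in $[0,1]$ with mean $\mu$. The Chernoff--Hoeffding bound and the first fact give
\begin{align}\label{eq.chernoff}
\bP\big(n(\sqrt\phi-\sqrt\mu)^2\ge t\big)\le2e^{-t},\qquad t\ge0.
\end{align}

\section{Main results}

Throughout, let $r=\min\{(1+R)/n,\ \rho(n,d)\}$.

\begin{theorem}\label{thm.beta}
For all $1<\beta\le2$, $n\ge1$, $d\ge2$ and $R\in[0,\infty]$,
\begin{align*}
\mathcal E_\beta(n,d,R)\asymp r^{1-1/\beta}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm.hell}
For all $n\ge1$, $d\ge2$ and $R\in[0,\infty]$,
\begin{align*}
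\mathcal E_{\mathrm H}(n,d,R)\asymp r .
\end{align*}
\end{theorem}

In both theorems, the lower bound uses at most $e^R$ measurements, each a multiple of an indicator function.

\begin{corollary}\label{cor.var}
Suppose $\max_i\|f_i(X_1)\|_2\le1$ and the selection rule is unrestricted. Then the minimax mean squared error for estimating $\mu_T$, for the worst procedure, is of order $\rho(n,d)$. For $n\ge d$ this is $d^{3/4}/n$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm.beta} with $\beta=2$ and Jensen's inequality. The upper bound is~\eqref{eq.var} below if $n\ge\sqrt d$, and is attained by $\hat\mu=0$ otherwise.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm.fkmt}, mean squared error $C\rho(n,d)$ is achievable. Hence $\Theta(\sqrt d)$ samples are necessary and sufficient for any sufficiently small constant error.
\end{corollary}

\begin{proof}
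Use Theorem~\ref{thm.hell} and $(a-b)^2\le4(\sqrt a-\sqrt b)^2$ on $[0,1]$. Necessity is the second part of Theorem~\ref{thm.fkmt}.
\end{proof}

\section{The path from Lemma~\ref{lemma.pin} to the upper bounds}

We prove each upper bound first with $(1+R)/n$ in place of $r$, and then with $\rho=\rho(n,d)$. For Theorem~\ref{thm.beta} we truncate, as is usual for heavy tails~\cite{BCL}. If $\|f_i(X_1)\|_\beta\le1$ and $u_i=f_i\one\{|f_i|\le b\}$, then
\begin{align}\label{eq.trunc}
|Pu_i-\mu_i|\le b^{1-\beta},\qquad Pu_i^2\le b^{2-\beta}.
\end{align}

\subsection{Bounds through mutual information}

This part is routine. By~\eqref{eq.chernoff}, $\bE\exp(\frac n2(\sqrt{\phi_i}-\sqrt{\mu_i})^2)\le3$. So~\eqref{eq.dv} gives $\bE(\sqrt{\phi_T}-\sqrt{\mu_T})^2\le2(R+\ln3)/n$.

For Theorem~\ref{thm.beta}, let $\tilde\phi_i=\frac1n\sum_au_i(X_a)$. Since $e^z\le1+z+z^2$ for $|z|\le1$, \eqref{eq.trunc} gives $\bE\exp(n|\tilde\phi_i-Pu_i|/b)\le2\exp(nb^{-\beta})$. By~\eqref{eq.dv} and~\eqref{eq.trunc}, with $b=(n/(1+R))^{1/\beta}$,
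\begin{align*}
\bE|\tilde\phi_T-\mu_T|\le\frac{b(R+\ln2)}{n}+2b^{1-\beta}\le3\Big(\frac{1+R}{n}\Big)^{1-1/\beta}.
\end{align*}

\subsection{Bounds through two fresh samples}

If $n<\sqrt d$, then $\rho=1$ and $\hat\mu=0$ suffices. Otherwise, fix a finitely supported prior. Given $X^n$, the index $T$ is independent of $P$, so the selection does not change the posterior. The idea is that posterior uncertainty about any one mean makes the next two samples dependent.

Given $X^n$, let $W$ be the joint law of $(X_{n+1},X_{n+2})$, let $W_0$ be the product of its marginals, and let $J=\KL(W\|W_0)$. By Lemma~\ref{lemma.pin}, $\bE\sqrt J\le C\rho$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.beta}]
Suppose $Pu_i^2\le v$ for all $i$ and all $P$ in the support of the prior. Then $u_i(x)u_i(y)$ has second moment at most $v^2$ under both $W$ and $W_0$. Write $W-W_0=(\sqrt W-\sqrt{W_0})(\sqrt W+\sqrt{W_0})$. The Cauchy--Schwarz inequality gives
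\begin{align*}
\Var(Pu_i\mid X^n)=\sum_{x,y}u_i(x)u_i(y)\big(W(x,y)-W_0(x,y)\big)\le2v\sqrt J .
\end{align*}
The right side does not depend on $i$. So $\hat\mu=\bE[Pu_T\mid X^n,T]$ satisfies
\begin{align}\label{eq.var}
\bE(\hat\mu-Pu_T)^2\le Cv\rho .
\end{align}
With~\eqref{eq.trunc} and $b=\rho^{-1/\beta}$, we obtain $\bE|\hat\mu-\mu_T|\le b^{1-\beta}+C\sqrt{b^{2-\beta}\rho}\le C\rho^{1-1/\beta}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.hell}]
Fix $X^n$ and $i$, and let $\bar\mu$ and $v$ be the posterior mean and variance of $\mu_i$. We may assume $v>0$. Pass each of $X_{n+1},X_{n+2}$ independently through the channel $x\mapsto\mathrm{Bernoulli}(f_i(x))$. Both outputs equal $1$ with probability $\bar\mu^2+v$ under $W$, and $\bar\mu^2$ under $W_0$. By data processing,
\begin{align*}
\sqrt J\ge\sqrt{\bar\mu^2+v}-\bar\mu\ge\frac{v}{2\bar\mu+\sqrt v}\ge\frac13\min\Big\{\frac v{\bar\mu},\sqrt v\Big\}.
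\end{align*}
Since $(\sqrt{\mu_i}-\sqrt{\bar\mu})^2\le\min\{(\mu_i-\bar\mu)^2/\bar\mu,\ |\mu_i-\bar\mu|\}$, we get
\begin{align}\label{eq.hell}
\bE\big[(\sqrt{\mu_i}-\sqrt{\bar\mu})^2\mid X^n\big]\le3\sqrt J
\end{align}
for every $i$. Thus the posterior mean of $\mu_T$ has Bayes risk at most $C\rho$.
\end{proof}

\section{Tightness of the bounds}

Both lower bounds follow from one construction.

\begin{lemma}\label{lemma.hard}
There is a universal $c_0>0$ with the following property. For every integer $L$ with $64\le L\le c_0n\rho(n,d)$, there are sets $B_1,\ldots,B_m\subset[d]$ with $\ln m\le CL$, a selection rule, and a finitely supported prior such that:
\begin{enumerate}
\item[(a)] $P(B_i)\le6L/n$ for every $i$ and every $P$ in the support of the prior;
\item[(b)] if $P''$ is drawn from the posterior given $X^n$, conditionally independently of $(P,T)$, then
\begin{align*}
\Gamma:=\bE\big[P(B_T)\,\one\{P''(B_T)=0\}\big]\ge cL/n .
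\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm.beta} and~\ref{thm.hell}]
Let $c_1\le c_0$ be a small constant. If $c_1nr\ge64$, apply Lemma~\ref{lemma.hard} with $L=\lfloor c_1nr\rfloor$. In this case $R\ge1$, so $I(T;X^n)\le\ln m\le Cc_1(1+R)\le R$ under every $P$.

If $c_1nr<64$, take $L=m=1$ and $B_1=\{1\}$. Let the prior be uniform on the two distributions on $\{1,2\}$ with $P(1)\in\{0,1/(2n)\}$. Then (a) holds and $\Gamma\ge1/(16n)$.

In both cases $L/n\ge cr$. For any estimator, $(P,T,\hat\mu)$ and $(P'',T,\hat\mu)$ have the same law. Hence
\begin{align*}
2\,\bE|\hat\mu-P(B_T)|&\ge\bE|P(B_T)-P''(B_T)|\ge\Gamma,\\
4\,\bE\big(\sqrt{\hat\mu}-\sqrt{P(B_T)}\big)^2&\ge\bE\big(\sqrt{P(B_T)}-\sqrt{P''(B_T)}\big)^2\ge\Gamma .
\end{align*}
Take $f_i=\one_{B_i}$ for Theorem~\ref{thm.hell}. For Theorem~\ref{thm.beta}, take $f_i=(n/(6L))^{1/\beta}\one_{B_i}$, whose $\beta$-norm is at most $1$ by (a).
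\end{proof}

Taking $R=\infty$ and comparing with~\eqref{eq.hell} also proves the tightness claim in Lemma~\ref{lemma.pin}.

The rest of this section proves Lemma~\ref{lemma.hard}. The starting point is the random code of supports in~\cite[Thm.\ 7.3]{FKRTT}, which is hard when the number $N$ of distinct observed symbols is at one critical value. We nest $K$ codes of this type, as in superposition coding~\cite{Cover}, and each deletes about a $1/K$ fraction of the support. The true codeword is always consistent with the data, so the odds of decoding a level are governed by $N$ alone. Each level stays ambiguous for about $K$ consecutive values of $N$. By staggering the levels we cover $K^2$ values. For $n\asymp d$, the fluctuations of $N$ are of order $\sqrt d$, so $K\asymp d^{1/4}$ suffices. The ambiguous event then has probability about $d^{-1/4}$.

\subsection{Parameters}

Define integers $K,\nu,s$ by
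\begin{align*}
&K=\lfloor L^{1/3}\rfloor,&&\nu=KL,&&s=8L&&\text{if }L^4\le n^3,\\
&K=\lfloor n/L\rfloor,&&\nu=n,&&s=\lceil8n^2/K^5\rceil&&\text{if }L^4>n^3,
\end{align*}
and put $d_0=2Ks$. In the first case $d_0\le16L^{4/3}$. In the second case $K^4<n$ and $16n^2/K^4\le d_0\le512L^4/n^2$. Recall that $L\le c_0\min\{n,d^{1/4}\sqrt n,d^{3/4}\}$. For small $c_0$, in both cases,
\begin{align*}
K\ge4,\qquad K^2\le\nu\le n,\qquad16\nu\le d_0<d,\qquad L\le\nu/K\le2L,\qquad\ln d_0\le CL .
\end{align*}

Every distribution in the prior will put mass $\nu/n$ uniformly on some $d_0/2$ symbols of $[d_0]$, and the remaining mass on the symbol $d$. Let $S$ be the set of observed symbols in $[d_0]$, and let $N=|S|$. The law of $N$ is the same under all such distributions, and $\bE N\le\nu$.

By the Efron--Stein inequality, $\Var N$ is at most $n$ times the probability that resampling $X_1$ decreases $N$. A decrease requires $X_1\in[d_0]$, so $\Var N\le\nu\le8K^4$ in the first case. In the second case it requires the new value to equal another sample, so $\Var N\le2n^2/d_0\le K^4$.

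By the inequalities of Markov and Chebyshev, with probability at least $1/4$ we have both $N\le2\nu$ and $|N-\bE N|\le6K^2$. Hence there is an integer $N_1\in[0,2\nu]$ with
\begin{align}\label{eq.window}
\bP(N_1\le N<N_1+K^2)\ge1/52 .
\end{align}
Put $N_j=N_1+(j-1)K$ for $j\in[K]$. Note that $N_1+K^2\le3\nu\le d_0/4$.

\subsection{The measurements}

For $j\in[K]$, let $v_j=d_0-(j-1)s$ and
\begin{align*}
\alpha_j(k)=\binom{v_j-s}{k}\Big/\binom{v_j}{k}.
\end{align*}
This is the probability that a uniform $s$-subset of a set of size $v_j$ avoids $k$ given elements. For $k\le d_0/4$ we have $s/(v_j-k)\in[1/(2K),2/K]$, so
\begin{align}\label{eq.ratio}
e^{-4/K}\le\frac{\alpha_j(k+1)}{\alpha_j(k)}=1-\frac s{v_j-k}\le e^{-1/(2K)}.
\end{align}

To keep $m$ small, we draw the deleted sets from fixed lists. Let $V\subset[d_0]$ have size $v_j$. Call $B\subset[d_0]$ \emph{admissible for $V$} if $|B\cap V|=s$ and $|B|\le3s$. We claim that there is a list $\mathcal B_j$ of at most $e^{CL}$ sets with the following property. For all such $V$ and all $S\subset V$ with $|S|\le3\nu$, a uniformly chosen admissible member $B$ of $\mathcal B_j$ satisfies
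\begin{align}\label{eq.pool}
e^{-1/(8K)}\alpha_j(|S|)\le\bP(B\cap S=\emptyset)\le e^{1/(8K)}\alpha_j(|S|).
\end{align}

To see this, form a random set by including each symbol of $[d_0]$ independently with probability $s/v_j$. It has exactly $s$ symbols in $V$ with probability at least $1/(d_0+1)$, since $s$ is the mode. Independently, it has at most $2s$ symbols outside $V$ with probability at least $1/2$. Given that it is admissible, it avoids $S$ with probability $\alpha_j(|S|)$, which is at least $e^{-24L}$ by~\eqref{eq.ratio}.

There are at most $3^{d_0}$ pairs $(S,V)$. Draw $\lceil CK^2d_0^2e^{24L}\rceil$ independent sets. By the Chernoff and union bounds, with positive probability every event ``admissible for $V$ and disjoint from $S$'' has frequency within a factor $e^{1/(16K)}$ of its probability. Dividing by the case $S=\emptyset$ gives~\eqref{eq.pool}.

Apply~\eqref{eq.pool} to $S$ and to $S\cup\{y\}$, and use~\eqref{eq.ratio}. For $|S|<3\nu$ and $y\in V\setminus S$, this gives
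\begin{align}\label{eq.hit}
\bP(y\in B\mid B\cap S=\emptyset)\ge1-e^{-1/(4K)}\ge\frac1{5K}.
\end{align}
Let $B_1,\ldots,B_m$ be the members of $\mathcal B_1,\ldots,\mathcal B_K$ of size at most $3s$. Then $\ln m\le CL$. Moreover $P(B_i)\le3s\cdot2\nu/(nd_0)\le6L/n$, which is (a).

\subsection{The prior and the selection rule}

Build a random tree of depth $K$ in which each node has a support. The root has support $[d_0]$. A node at depth $j-1$ with support $V$ has
\begin{align*}
M_j=\lceil2/\alpha_j(N_j)\rceil
\end{align*}
children. Each child independently draws a uniform member $B$ of $\mathcal B_j$ admissible for $V$, and receives the support $V\setminus B$. A leaf $\ell$ has a support $V_\ell$ of size $d_0/2$, which defines a distribution $P_\ell$ as above. The prior is uniform over the leaves.

Say that a node \emph{survives} if its support contains $S$, and let $Z$ be the number of surviving leaves. All surviving leaves have the same likelihood, so the posterior is uniform on them.

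If $N_j\le N<N_j+K$ for some $j\in[K]$, the rule draws a uniform surviving leaf $\ell'$. It selects the set $B(\ell')$ drawn by the ancestor of $\ell'$ at depth $j$. If there is no such $j$, or no surviving leaf, it selects $B_1$.

\subsection{The selected event is ambiguous}

We bound the average of $\Gamma$ over the tree. Condition on a value $N\in[N_j,N_j+K)$. Put $\lambda_i=M_i\alpha_i(N)$ and $\Pi_i=\lambda_1\cdots\lambda_i$, with $\Pi_0=1$. Since $M_i\alpha_i(N_i)\in[2,3]$, \eqref{eq.ratio} gives
\begin{align*}
\lambda_j\ge2e^{-4},\qquad\lambda_{j-l}\le3e^{-l/2}\quad(0\le l<j),\qquad\lambda_i\ge2\quad(i>j).
\end{align*}
Consequently,
\begin{align}\label{eq.sum}
\sum_{i=0}^K\frac{\Pi_j}{\Pi_i}\le\sum_{l\ge0}3^le^{-l(l-1)/4}+\sum_{l\ge1}2^{-l}\le C .
\end{align}

Given the tree and $N$, the pair $(\ell,S)$ is uniform over the pairs with $S\subset V_\ell$ and $|S|=N$. The product $\prod_i\alpha_i(N)$ telescopes, so the number of these pairs is $\binom{d_0/2}{N}\prod_iM_i=\binom{d_0}{N}\Pi_K$. The conditional value of $\Gamma$, averaged over the tree, is therefore
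\begin{align}\label{eq.gamma}
\Gamma_N=\frac1{\binom{d_0}{N}\Pi_K}\sum_{|S|=N}\bE\Bigg[\frac1{Z^2}\sum_{\ell,\ell',\ell''\text{ surviving}}P_\ell(B(\ell'))\,\one\{P_{\ell''}(B(\ell'))=0\}\Bigg],
\end{align}
where the bracket is $0$ if $Z=0$. In each expectation $S$ is fixed and only the tree is random. By~\eqref{eq.pool}, the following holds whatever the support of the node is:
\begin{quote}
$(*)$ A surviving node at depth $i$ has an expected number of surviving descendants at depth $k$ that is within a factor $e$ of $\Pi_k/\Pi_i$.
\end{quote}

Call a triple of leaves \emph{good} if $\ell'$ and $\ell''$ have the same ancestor at depth $j$, and $\ell$ descends from a sibling of that ancestor. Here a node counts as its own descendant. For a good triple, the indicator in~\eqref{eq.gamma} equals $1$. We discard all other triples.

\emph{The denominator.} Fix a good triple, and condition on sets along its three paths for which the three leaves survive. Every other leaf leaves these paths at some depth $i<K$, and at most three path nodes lie at each depth. Given their parents' supports, the subtrees off the paths keep their original law. By $(*)$ and~\eqref{eq.sum}, the conditional mean of $Z$ is at most $3e\sum_{i=0}^K\Pi_K/\Pi_i\le C\Pi_K/\Pi_j$. By Jensen's inequality, the conditional mean of $Z^{-2}$ is at least $c(\Pi_j/\Pi_K)^2$.

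\emph{The numerator.} The expected number of surviving nodes at depth $j-1$ is at least $\Pi_{j-1}/e$. Since $M_j\ge2$, each has in expectation at least $c\lambda_j^2$ ordered pairs of distinct surviving children. Condition on the parent's support and on the survival of one such pair. The two children, with their subtrees, remain independent.
\begin{itemize}
\item Below the first child, the expected number of surviving leaves $\ell$ is at least $\Pi_K/(e\Pi_j)$.
\item Let $B$ be the set drawn by the second child. For each such $\ell$ we have $|V_\ell\setminus S|\ge d_0/4$. By~\eqref{eq.hit}, the mean of $P_\ell(B)$ is at least $\frac{d_0}4\cdot\frac{2\nu}{nd_0}\cdot\frac1{5K}\ge\frac L{10n}$.
\item Whatever $B$ is, the expected number of surviving pairs $(\ell',\ell'')$ below the second child is at least $(\Pi_K/(e\Pi_j))^2$, by $(*)$ and Jensen's inequality.
\end{itemize}

Substituting these bounds in~\eqref{eq.gamma},
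\begin{align*}
\Gamma_N\ge\frac c{\Pi_K}\Big(\frac{\Pi_j}{\Pi_K}\Big)^2\,\Pi_{j-1}\lambda_j^2\Big(\frac{\Pi_K}{\Pi_j}\Big)^3\frac Ln=c\lambda_j\frac Ln .
\end{align*}
Since $\lambda_j\ge2e^{-4}$, \eqref{eq.window} shows that the average of $\Gamma$ over the tree is at least $cL/n$. Fixing a tree that attains this value proves Lemma~\ref{lemma.hard}. As $\Gamma$ is linear in $P_{T|X^n}$, the rule may also be taken deterministic.

\section{Discussions}\label{sec.disc}

\subsection{The role of mutual information}

For the bias of $\phi_T$ itself, \cite{JHW} found that different tails call for different dependence measures. The picture changes once the estimator may be chosen. For every $1<\beta\le2$, the ``soft'' constraint $I(T;X^n)\le R$ gives the same minimax rate as the ``hard'' constraint $\ln m\le R$, because our lower bounds satisfy the latter. For $n\ge d$ this rate is
\begin{align*}
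\left(\frac{1+\min\{R,d^{3/4}\}}{n}\right)^{1-1/\beta}.
\end{align*}
Up to about $d^{3/4}$ nats, the truncated empirical mean is therefore minimax rate-optimal, even though it ignores the selection rule. Beyond that point, further information use costs nothing in the minimax sense.

\subsection{Open questions}

For bounded measurements under squared loss, the exponent of $d$ remains open, as it does for $\beta>2$. Our hard events have probability $O(\rho)$, so they give only an $\Omega(\rho^2)$ lower bound for bounded measurements. Corollary~\ref{cor.var} shows that any improvement of the upper bound $\rho$ must use more than second moments.

Our estimators with rate $\rho$ come from the minimax theorem, whereas the estimator in Theorem~\ref{thm.fkmt} runs in polynomial time given access to the rule. We do not know whether all the rates above can be attained efficiently.

\appendix

\section*{Proof of Lemma~\ref{lemma.pin}}

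By Carath\'eodory's theorem applied to the law of $X^{n+2}$, we may assume that the prior is finitely supported. Let
\begin{align*}
q(y\mid x^k)=\bE[P(y)\mid X^k=x^k],
\end{align*}
which is symmetric in $x^k$. We treat $q$ as a fixed function. For example, $q(\cdot\mid X^n,X_1)$ is its value at the sequence $X^n$ with a second copy of $X_1$ appended. All arguments below lie in the support of $P$, so all logarithms are finite.

Let $Y$ be a further sample from $P$, and write $J_n=I(X_{n+1};Y\mid X^n)$. We will use the following consequence of Markov's inequality: if $V\ge0$, $a\ge1$ and $\bE V\le a$, then
\begin{align}\label{eq.log}
\|\ln_+V\|_4\le\ln a+3 .
\end{align}

Part (i) of the next lemma is the duplication step of sample amplification~\cite{AGSV,AGHSV}, in the $\chi^2$ form of~\cite{FKMT}.

\begin{lemma}\label{lemma.amp}
Fix distributions $P$ and $Q\le2P$ on $[d]$, and $k\ge2$. Let $Z_1,\ldots,Z_k\sim P$ and $Z\sim Q$ be independent. Let $F$ be a symmetric function of $k$ symbols, and put $\|F\|_P=\|F(Z^k)\|_2$. Then
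\begin{align*}
\text{(i)}\quad&|\bE F(Z^{k-1},Z_1)-\bE F(Z^k)|\le\frac{2\sqrt d}{k}\|F\|_P,\\
\text{(ii)}\quad&|\bE F(Z^{k-1},Z)-\bE F(Z^k)|\le\frac1{\sqrt k}\|F\|_P,\\
\text{(iii)}\quad&|\bE F(Z^{k-2},Z,Z)-\bE F(Z^k)|\le\Big(\frac2{\sqrt k}+\frac{4\sqrt{|\supp Q|}}{k}\Big)\|F\|_P .
\end{align*}
\end{lemma}

\begin{proof}
Let $w=Q/P$, so that $\Var w(Z_1)\le1$. By symmetry, each first expectation equals $\bE[F(Z^k)U]$ for a statistic $U$ of mean $1$. The difference is then at most $\sqrt{\Var U}\,\|F\|_P$.

In (ii), $U=\frac1k\sum_aw(Z_a)$. In (iii), $U$ is the U-statistic with kernel $h(x,y)=\one\{x=y\}Q(x)/P(x)^2$. Here $\bE h(x,Z_2)=w(x)$ and $\bE h^2=\sum_xw(x)^2$. The variance formula for U-statistics gives
\begin{align*}
\Var U\le\frac4k\Var w(Z_1)+\frac4{k^2}\sum_xw(x)^2 .
\end{align*}
This proves (iii), and the case $Q=P$ proves (i).
\end{proof}

\subsection*{The case $n\ge d$}

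The argument here is a Bayesian counterpart of the one in~\cite{FKMT}. Put $F(x^{n+1})=\KL(P\|q(\cdot\mid x^{n+1}))$. Since $H(Y\mid X^n)\le-\bE\ln q(Y\mid X^n,X_1)$, Lemma~\ref{lemma.amp}(i) applied conditionally on $P$ gives
\begin{align*}
J_n\le\bE F(X^n,X_1)-\bE F(X^{n+1})\le\frac{2\sqrt d}{n}\|F(X^{n+1})\|_2 .
\end{align*}
It remains to show that $\|F(X^{n+1})\|_2\le Cd/n$.

Fix a symbol $y$. Let $p=P(y)$, let $\bar p=q(y\mid X^{n+1})$, and let $\hat p$ be the frequency of $y$ in $X^{n+1}$. Then $F(X^{n+1})$ is the sum over $y$ of
\begin{align*}
0\le p\ln\frac p{\bar p}-p+\bar p\le\Big(2+\ln_+\frac p{\bar p}\Big)(\sqrt p-\sqrt{\bar p})^2 .
\end{align*}
This inequality is standard (cf.~\cite{BM}). With $t=\sqrt{p/\bar p}$, it follows from $\ln t\le(t^2-1)/(2t)$ for $t\ge1$, and from $\ln t\le2(t-1)/(t+1)$ for $t\le1$.

Since $\bE[p/\bar p]\le1$, with $0/0=0$, the first factor has $4$-norm at most $C$ by~\eqref{eq.log}. The triangle inequality in conditional $L^2$ gives $|\sqrt{\bar p}-\sqrt{\hat p}|^2\le\bE[(\sqrt p-\sqrt{\hat p})^2\mid X^{n+1}]$. Hence, by~\eqref{eq.chernoff},
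\begin{align*}
\|\sqrt p-\sqrt{\bar p}\|_8\le2\|\sqrt p-\sqrt{\hat p}\|_8\le C/\sqrt n .
\end{align*}
By H\"older's inequality, each of the $d$ summands has $2$-norm at most $C/n$, as required.

\subsection*{The case $\sqrt d\le n\le d$}

Here $n\ge2$, and the preceding argument would lose a factor $\Lambda=\ln(ed/n)$. To avoid the loss, we duplicate only likely symbols and predict only unlikely ones. Note that $\Lambda/\sqrt n\le2\sqrt d/n$.

We first record three estimates, valid for $k\in\{n,n+1\}$:
\begin{align}\label{eq.three}
\Big\|\ln_+\frac{P(Y)}{q(Y\mid X^k)}\Big\|_2\le C\Lambda,\qquad
\Big\|\ln_+\frac1{d\,q(Y\mid X^k)}\Big\|_2\le C,\qquad
\Big\|\ln\frac{q(X_1\mid X^k)}{P(X_1)}\Big\|_2\le C\Lambda .
\end{align}
To prove them, write $q=q(\cdot\mid X^k)$, let $\hat P$ be the empirical distribution of $X^k$, and let $\tilde P=(k\hat P+1)/(k+d)$. Given $X^k$, the law of $Y$ is $q$. Given $\hat P$, the law of $X_1$ is $\hat P$. Also $q(x)=\bE[P(x)\mid X^k]$. Therefore each of
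\begin{align*}
\frac{\tilde P(Y)}{q(Y)},\qquad\frac1{d\,q(Y)},\qquad\frac{q(X_1)}{\hat P(X_1)},\qquad\frac{P(X_1)}{q(X_1)}
\end{align*}
has mean at most $1$. Binomial computations give $\bE[P(Y)/\tilde P(Y)]\le(k+d)/(k+1)$ and $\bE[\hat P(X_1)/P(X_1)]\le(k+d)/k$. Now~\eqref{eq.three} follows from~\eqref{eq.log} and $\ln_+(ab)\le\ln_+a+\ln_+b$.

Given $P$, order the symbols by probability and cut the mass into two halves, splitting one symbol if necessary. This gives $P=\frac12(P_-+P_+)$ and a threshold $\tau$, where $P_-$ is supported on $\{x:P(x)\le\tau\}$ and $P_+$ on $\{x:P(x)\ge\tau\}$. With $\kappa=2d\tau$,
\begin{align}\label{eq.split}
P_-(x)\le\kappa/d\ \text{ for all }x,\qquad\kappa\ge1,\qquad|\supp P_+|\le2d/\kappa .
\end{align}
Given $P$, draw $X\sim P$, $X_+\sim P_+$ and $Y_-\sim P_-$, independently of each other and of $(X^n,Y)$. Put $X^n_+=(X_+,X_2,\ldots,X_n)$. By exchangeability,
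\begin{align*}
\Delta(x,y;x^n):=\ln\frac{q(y\mid x^n,x)}{q(y\mid x^n)}=\ln\frac{q(x\mid x^n,y)}{q(x\mid x^n)} .
\end{align*}
We have $J_n=\bE\Delta(X,Y;X^n)$, and we compare it in turn with
\begin{align*}
a_1=\bE\Delta(X,Y_-;X^n),\qquad a_2=\bE\Delta(X_+,Y_-;X_+^n),\qquad a_3=\bE\Delta(X_+,Y;X_+^n).
\end{align*}

\emph{Step 1.} Let $F(x^{n+1})=\KL(P\|q(\cdot\mid x^{n+1}))$. The second form of $\Delta$ gives $J_n-a_1=\bE F(X^n,Y_-)-\bE F(X^n,Y)$. Apply Lemma~\ref{lemma.amp}(ii) given $P$, and then the first estimate in~\eqref{eq.three}. This yields $J_n-a_1\le C\Lambda/\sqrt n$.

\emph{Step 2.} Let $F_k(x^k)=\KL(P_-\|q(\cdot\mid x^k))\geq0$. The first form of $\Delta$, Lemma~\ref{lemma.amp}(ii) and (iii), and~\eqref{eq.split} give
\begin{align*}
a_1-a_2&=\big[\bE F_{n+1}(X_+^n,X_+)-\bE F_{n+1}(X^n,X)\big]-\big[\bE F_n(X_+^n)-\bE F_n(X^n)\big]\\
&\le\frac1{\sqrt n}\,\bE\big[2\|F_{n+1}\|_P+\|F_n\|_P\big]+\frac{4\sqrt{2d}}{n}\,\bE\big[\kappa^{-1/2}\|F_{n+1}\|_P\big].
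\end{align*}
From $P_-\le2P$ and $P_-\le\kappa/d$ we have two bounds on $F_k$:
\begin{align*}
F_k(X^k)&\le\ln2+2\,\bE\Big[\ln_+\frac{P(Y)}{q(Y\mid X^k)}\,\Big|\,P,X^k\Big],\\
F_k(X^k)&\le\ln\kappa+2\,\bE\Big[\ln_+\frac1{d\,q(Y\mid X^k)}\,\Big|\,P,X^k\Big].
\end{align*}
By~\eqref{eq.three}, the first gives $\bE\|F_k\|_P\le C\Lambda$. Since $\kappa\ge1$ and $\kappa^{-1/2}\ln\kappa\le1$, the second gives $\bE[\kappa^{-1/2}\|F_{n+1}\|_P]\le C$. Thus $a_1-a_2\le C\Lambda/\sqrt n+C\sqrt d/n$.

\emph{Step 3.} The second form of $\Delta$ gives
\begin{align*}
a_2-a_3=\bE\ln q(X_+\mid X_+^n,Y_-)-\bE\ln q(X_+\mid X_+^n,Y).
\end{align*}
Given $P$ and $X_+=x$, apply Lemma~\ref{lemma.amp}(ii) to $z^n\mapsto\ln(q(x\mid x,z^n)/P(x))$. Since $P_+\le2P$, the third estimate in~\eqref{eq.three} yields $a_2-a_3\le C\Lambda/\sqrt n$.

\emph{Step 4.} Generate $X_1$ by drawing a uniform sign $\sigma$, independent of $P$, and then $X_1\sim P_\sigma$. Given $\sigma=+$, the triple $(P,X^n,Y)$ has the law of $(P,X_+^n,Y)$. The distribution $q(\cdot\mid X^n,X_1)$ is a function of $X^n$, so it predicts $Y$ no better than $P_{Y|X^n,\sigma}$ does. Therefore
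\begin{align*}
a_3=\bE\Big[\ln\frac{q(Y\mid X^n,X_1)}{q(Y\mid X^n)}\,\Big|\,\sigma=+\Big]\le\bE\big[\KL(P_{Y|X^n,\sigma}\|P_{Y|X^n})\,\big|\,\sigma=+\big]\le2I(\sigma;Y\mid X^n).
\end{align*}
Let $g(\cdot\mid x^{n+1})$ be the law of $\sigma$ given $X^{n+1}=x^{n+1}$. It is symmetric in $x_2,\ldots,x_{n+1}$. Apply Lemma~\ref{lemma.amp}(i) to these $n$ arguments, given $(P,\sigma,X_1)$:
\begin{align*}
I(\sigma;Y\mid X^n)&=H(\sigma\mid X^n)-H(\sigma\mid X^{n+1})\\
&\le\bE\ln g(\sigma\mid X^{n+1})-\bE\ln g(\sigma\mid X^n,X_2)\le\frac{2\sqrt d}{n}\,\|\ln g(\sigma\mid X^{n+1})\|_2 .
\end{align*}
Since $\bE[1/g(\sigma\mid X^{n+1})]\le2$, the last norm is at most $C$ by~\eqref{eq.log}. Thus $a_3\le C\sqrt d/n$.

Adding the four steps gives $J_n\le C\Lambda/\sqrt n+C\sqrt d/n\le C\sqrt d/n$, which proves the lemma. \qed

\end{document}
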